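\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{On the Individual Eigenvalues of Real Wishart Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real Wishart matrices with an arbitrary correlation matrix, the eigenvalue density is known exactly. We obtain the exact distribution of every single eigenvalue, for all dimensions $p\times n$. One Pfaffian of size $p+1$ or $p+2$, whose entries are at most twofold integrals, generates all these distributions. It also yields an explicit formula for the critical Baik--Ben Arous--P\'ech\'e laws of real matrices with any fixed number of spikes. Finally we prove that, in spite of this structure, the eigenvalues generically do not form a Pfaffian point process.
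\end{abstract}

\maketitle

When many time series are recorded at once, be they electrode signals, temperatures or share prices, their correlations are commonly summarized by the eigenvalues of the sample correlation matrix. In principal component analysis one ranks these eigenvalues and asks whether the first, the second or the $k$th is larger than chance would allow. The answer requires the distribution of the $k$th eigenvalue, for real data and at the actual size of the sample.

The standard model~\cite{Mui82} arranges $p$ series of length $n$ in a real $p\times n$ matrix $W$ with probability density
\begin{equation}
P(W,C)\sim\exp\Bigl(-\frac12\tr W^TC^{-1}W\Bigr),
\end{equation}
where $C$ is positive definite with eigenvalues $\Lambda_1\ge\dots\ge\Lambda_p$. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $WW^T$, and let $N$ be the number of them that exceed $x>0$. We study
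\begin{equation}
G(z)=\langle z^N\rangle=\sum_{k=0}^pP_kz^k .
\end{equation}
It contains the distribution of each eigenvalue, $\mathrm{Prob}(\lambda_k\le x)=P_0+\dots+P_{k-1}$. The eigenvalue density $S_1(x)=-p^{-1}\partial_x\langle N\rangle$ uses only its first moment.

Recher, Kieburg and Guhr~\cite{RKG} expressed $S_1$ by twofold integrals, see also Ref.~\cite{RKGZ}. Their method was extended to the densities of doubly correlated and Jacobi ensembles~\cite{WWG,WWKK}. For individual eigenvalues and general $C$, the known closed results concern the extremes. The distribution of $\lambda_1$ is a hypergeometric function of matrix argument~\cite{Mui82}, which can be computed from a differential system~\cite{Mui70,HNTT}. It is also an $n$-fold integral of de~Bruijn type~\cite{WKG15}, which was reduced to a Pfaffian of size $p$ for doubly degenerate correlation matrices~\cite{WKG17}. The distribution of $\lambda_p$ is a Pfaffian when $n-p$ is odd~\cite{WG}. For $C=1$ Pfaffian formulas are classical~\cite{For,Chi}. In the spiked model, the critical laws found for complex matrices by Baik, Ben Arous and P\'ech\'e~\cite{BBP} have real analogues. Mo~\cite{Mo} computed the law of $\lambda_1$ for one spike. Bloemendal and Vir\'ag~\cite{BV} treated several spikes and characterized the limits by a stochastic operator and by a boundary value problem.

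We pursue three aims. The first is a closed formula for $G(z)$, and so for all $\lambda_k$, with no restriction on $n$, $p$ or $C$ (Theorem~\ref{t1}). The second is a form of this result suited to large dimensions, from which we obtain the critical laws explicitly for all $k$ and any fixed number of spikes (Theorems~\ref{t2} and~\ref{t3}). The third is to decide whether the Pfaffian structure extends to all correlation functions, as it does for $C=1$. It does not (Theorem~\ref{t4}).

What makes $N$ accessible? The joint density of the eigenvalues contains an integral over ${\rm O}(p)$ for which no closed form is known. But $N$ depends only on the signature of $WW^T-x$. As a consequence, all $P_k$ satisfy the differential equations that Muirhead~\cite{Mui70} found for $P_0$, and we will see that they span the regular solutions. It then suffices to construct enough solutions and to identify them by limits. Related solutions are known from other settings: Kaneko~\cite{Kan} solved such equations by Selberg-type integrals, and determinants of hyperelliptic periods solve the closely related equations of Schramm--Loewner evolution at parameter $8$~\cite{Dub}.

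We begin with the ingredients of the formula. Put
\begin{equation}
B=\frac x2\,C^{-1},\qquad b_j=\frac{x}{2\Lambda_j},\qquad \sigma(s)=s\prod_{j=1}^p(b_j-s),
\end{equation}
and
\begin{equation}
\omega(s)=s^{(n-1)/2}e^{-s}\prod_{j=1}^p(b_j-s)^{-1/2},\qquad
v(s)=\frac1{\sigma(s)\omega(s)}=s^{-(n+1)/2}e^{s}\prod_{j=1}^p(b_j-s)^{-1/2}.
\end{equation}
We use principal branches off the real axis and boundary values from above on it. On the intervals $I_0=(0,b_1)$, $I_k=(b_k,b_{k+1})$, $I_p=(b_p,\infty)$ we thus have $\omega=i^k|\omega|$. Let $\gamma_k$ be a contour that starts at $\infty e^{-3\pi i/4}$, crosses the real axis once, transversally and in $I_k$, and ends at $\infty e^{3\pi i/4}$. Along $\gamma_k$ we continue $v$ analytically from the upper half plane. For $j,l=0,\dots,p$ define
\begin{equation}
a^{(k)}_j=\int_{\gamma_k}s^jv(s)\,ds,\qquad
A^{(k)}_{jl}=\iint_{s_1\prec s_2}\bigl(s_1^js_2^l-s_1^ls_2^j\bigr)v(s_1)v(s_2)\,ds_1ds_2,
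\end{equation}
where $\prec$ is the order along $\gamma_k$. Writing $a\wedge c=ac^T-ca^T$, we set
\begin{equation}\label{Z}
Z(z)=\kappa\times
\begin{cases}
\Pf\bigl[z^2A^{(0)}-A^{(p)}+z\,a^{(0)}\wedge a^{(p)}\bigr],& p\text{ odd},\\[2mm]
\Pf\begin{bmatrix}z^2A^{(0)}-A^{(p)}& za^{(0)}+a^{(p)}\\ -(za^{(0)}+a^{(p)})^T&0\end{bmatrix},& p\text{ even},
\end{cases}
\end{equation}
with
\begin{equation}\label{kappa}
\kappa=(-i)^{(p+1)(p+2)/2}\,\frac{\pi^{p/2}\,\Gamma\bigl(\frac{n+1}2\bigr)}{(2\pi)^{p+1}}\;{\det}^{n/2}B\;e^{-\tr B}.
\end{equation}
The contours $\gamma_0$ and $\gamma_p$ do not pass between the $b_j$. Hence $Z$ is defined for degenerate $C$ too, and it is a real analytic, ${\rm O}(p)$-invariant function of $B>0$. It is also holomorphic in $n$ for $\operatorname{Re}n>0$. We are going to prove
\begin{equation}\label{main}
(1+z)\,G(z)=Z(z).
\end{equation}
The proof has five steps: a change of basis, differential equations for $P_k$, the same equations for $Z$, a uniqueness argument, and a continuation in $n$.

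In the first step we bring $Z$ to a normal form. Let $n\ge1$ be real and $b_1<\dots<b_p$. For nonreal $s$ define the vector $F=(F_0,\dots,F_p)^T$ by
\begin{equation}
F_k(s)=\frac1{2\pi i}\int_{I_k}h(r,s)\,dr,\qquad h(r,s)=\frac{\omega(r)}{\omega(s)(s-r)} .
\end{equation}
It decays exponentially at both ends of every $\gamma_k$. The function $\theta=\sigma\omega'/\omega$ is a polynomial, and so is
\begin{equation}\label{Q}
Q(r,s)=-\frac{\theta(s)-\theta(r)}{s-r}-\frac{\sigma(s)-\sigma(r)-\sigma'(r)(s-r)}{(s-r)^2}=\sum_{m=0}^pQ_m(r)s^m .
\end{equation}
Differentiation gives $\partial_sh=v(s)\omega(r)Q(r,s)-v(s)\,\partial_r[\sigma(r)\omega(r)/(s-r)]$. Since $\sigma\omega$ vanishes at the ends of $I_k$,
\begin{equation}\label{T}
F_k'(s)=v(s)\sum_{m=0}^pT_{km}s^m,\qquad T_{km}=\frac1{2\pi i}\int_{I_k}\omega(r)Q_m(r)\,dr .
\end{equation}
The polynomial $Q$ has total degree $p$ and leading part $(-1)^p\sum_{l+m=p}r^ls^m$. Its coefficient matrix is therefore anti-triangular, with determinant $(-1)^{p(p+1)/2}$. We also need the Laguerre form of the Dixon--Anderson integral~\cite{For},
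\begin{equation}\label{DA}
\det\Bigl[\int_{I_k}r^l|\omega(r)|\,dr\Bigr]_{k,l=0}^p
=\int_{I_0\times\dots\times I_p}\prod_{k<l}(r_l-r_k)\prod_k|\omega(r_k)|\,dr_k
=\pi^{p/2}\,\Gamma\Bigl(\frac{n+1}2\Bigr)\,{\det}^{n/2}B\,e^{-\tr B}.
\end{equation}
To verify it, put $b_0=0$ and substitute $\prod_{k=0}^p(t-r_k)/(t-b_k)=1-\sum_{j=0}^p y_j/(t-b_j)$. The integral becomes ${\det}^{n/2}B\,e^{-\tr B}$ times that of $y_0^{(n-1)/2}(y_1\cdots y_p)^{-1/2}e^{-\sum y_j}$ over all $y_j>0$. Collecting the phases $i^k$, we find $\det T=\kappa$.

Let $e_0,\dots,e_p$ be the unit vectors and $F_\pm$ the boundary values from above and below. Plemelj's formula gives
\begin{equation}\label{jump}
F_++e_k=(-1)^kF_-\qquad\text{on }I_k .
\end{equation}
Let $\widehat F$ equal $(-1)^kF$ on the lower half of $\gamma_k$ and $F+e_k$ on the upper half. By Eqs.~\eqref{T} and~\eqref{jump}, it is the primitive of $v(s)\,T(1,s,\dots,s^p)^T$ along $\gamma_k$ that vanishes at the start. If $c$ is the crossing point, it follows that
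\begin{equation}\label{Mk}
Ta^{(k)}=e_k,\qquad M^{(k)}:=TA^{(k)}T^T=\int_{\gamma_k}\widehat F\wedge d\widehat F=\int_{\gamma_k\setminus\{c\}}F\wedge dF-e_k\wedge F_+(c).
\end{equation}
As $F'$ is integrable at $b_k$, both $F_+$ and $F_-$ are continuous there. Equation~\eqref{jump} on $I_{k-1}$ and on $I_k$ then forces $F_+(b_k)=-(e_{k-1}+e_k)/2$. Moving the crossing points of $\gamma_{k-1}$ and $\gamma_k$ to $b_k$, we obtain $M^{(k-1)}-M^{(k)}=e_{k-1}\wedge e_k$. With $M=M^{(0)}$ this means
\begin{equation}
M^{(p)}=M-\Omega,\qquad\Omega=\sum_{k=1}^pe_{k-1}\wedge e_k .
\end{equation}
Because $\det T=\kappa$, we may drop $\kappa$ in Eq.~\eqref{Z} if we replace $z^2A^{(0)}-A^{(p)}$ by $\Omega+(z^2-1)M$ and $a^{(0)},a^{(p)}$ by $e_0,e_p$. Expand the result in the principal minors $M_J$. The Pfaffian of a principal minor of $\Omega$ is $1$ if its index set splits into pairs of consecutive integers, and $0$ otherwise. Call $J\subset\{0,\dots,p\}$ \emph{alternating} if its elements, in increasing order, alternate in parity. For both parities of $p$ we get
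\begin{equation}\label{exp}
Z(z)=\sum_{k\ge0}(z^2-1)^k\bigl(D^{\rm e}_k+zD^{\rm o}_k\bigr).
\end{equation}
Here $D^{\rm e}_k$ and $D^{\rm o}_k$ are the sums of $\Pf M_J$ over the alternating sets of size $2k$ whose first element is even and odd, respectively, and $D_0^{\rm e}=D_0^{\rm o}=1$.

The second step provides the equations for $P_k$. Until the fifth step, $n>p+1$ is real. The matrix $Y=WW^T/x$ has the law
\begin{equation}\label{law}
{\det}^{n/2}B\;e^{-\tr BY}\,\mathcal W_n(dY),\qquad \mathcal W_n(dY)=\frac{{\det}^{(n-p-1)/2}Y}{\Gamma_p(n/2)}\,d[Y]\quad\text{on }Y>0,
\end{equation}
where $\Gamma_p$ is the multivariate gamma function. For noninteger $n$ we take this as the definition. Thus $P_k=g\,{\det}^{n/2}B$, where $g$ is the Laplace transform of $\mathcal W_n$ restricted to the region where exactly $k$ eigenvalues of $Y$ exceed $1$. These regions are disjoint, so $P_0,\dots,P_p$ are linearly independent. They are real analytic and invariant functions of $B$.

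Take $B$ diagonal, let $\mathsf E$ be the projector on the $j$th coordinate, and consider the vector field $Y\mathsf E(1-Y)+(1-Y)\mathsf EY$. It maps $\log\det Y$ to $2(1-Y_{jj})$ and $\log|\det(1-Y)|$ to $-2Y_{jj}$, so it is tangent to the boundary of the region. Its divergence is $(p+1)(1-2Y_{jj})$. By the divergence theorem,
\begin{equation}
n-(n+p+1+2b_j)Y_{jj}+2\sum_{l}b_lY_{jl}^2
\end{equation}
integrates to zero over the region against $e^{-\tr BY}\mathcal W_n$. Write $\partial_j=\partial/\partial b_j$. The integrals of $Y_{jj}$ and $Y_{jj}^2$ are $-\partial_jg$ and $\partial_j^2g$. By second order perturbation theory for the eigenvalues of $B$, that of $Y_{jl}^2$ for $l\ne j$ is $(\partial_j-\partial_l)g/[2(b_j-b_l)]$. When we insert $g=P_k\,{\det}^{-n/2}B$, the terms without derivatives cancel, and we are left with Muirhead's system
\begin{equation}\label{L}
L_jP_k=0,\qquad L_j=b_j\partial_j^2+\Bigl(b_j+\frac{p+1-n}2\Bigr)\partial_j+\frac12\sum_{l\ne j}\frac{b_l}{b_j-b_l}(\partial_j-\partial_l),\qquad j=1,\dots,p.
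\end{equation}

In the third step we show that $L_jZ=0$. Fix $j$ and put $V(r)=r/(r-b_j)$. We use the two identities
\begin{equation}\label{key}
\partial_jh=\frac{\omega(r)}{2(r-b_j)}\cdot\frac1{\omega(s)(s-b_j)},\qquad
L_jh+\frac12\partial_r\bigl(V(r)h\bigr)+\frac12V(s)\partial_sh=0 .
\end{equation}
The first is immediate; it is a variational formula of Rauch type~\cite{Rau}. For the second, abbreviate
\[
\alpha_r=\frac1{r-b_j},\qquad \ell(r)=\frac12\sum_{l\ne j}\frac{V(b_l)}{r-b_l},\qquad c_j=b_j+\frac{p+1-n}2-\frac12\sum_{l\ne j}V(b_l).
\]
Then $L_j=b_j\partial_j^2+c_j\partial_j+\frac12\sum_{l\ne j}V(b_l)\partial_l$, and one has
\begin{align*}
\frac{L_jh}h&=\frac{b_j}4\bigl(3\alpha_r^2-2\alpha_r\alpha_s-\alpha_s^2\bigr)+\frac{c_j}2(\alpha_r-\alpha_s)+\frac{\ell(r)-\ell(s)}2,\\
V(r)\frac{\omega'(r)}{\omega(r)}&=-1-\frac{b_j}2\alpha_r^2-c_j\alpha_r-\ell(r),\qquad
V'(r)-\frac{V(r)-V(s)}{r-s}=b_j\alpha_r(\alpha_s-\alpha_r).
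\end{align*}
Substituting these three expressions proves the identity.

The integral over $I_k$ is half the integral over a thin loop around $I_k$, along which $\omega(r)$ is continued. For $k=0$ the loop starts and ends at $0$, and for $k=p$ at $\infty$; there $V(r)h$ vanishes. The loops avoid the $b_j$, so we may differentiate under the integral. On $\gamma_0$ this gives
\begin{equation}
L_j\widehat F=-\frac12V\widehat F',\qquad \partial_j\widehat F(s)=u\,\phi(s),
\end{equation}
with a vector $u$ independent of $s$ and the scalar function $\phi(s)=1/[\omega(s)(s-b_j)]$. Consequently
\begin{align}
L_jM&=\int_{\gamma_0}\Bigl(-\frac12V\widehat F'\wedge\widehat F'-\frac12\widehat F\wedge(V\widehat F')'+2b_j\phi\phi'\,u\wedge u\Bigr)ds
=-\frac12\int_{\gamma_0}\bigl(\widehat F\wedge V\widehat F'\bigr)'ds=0,\\
\partial_jM&=2\,u\wedge\int_{\gamma_0}\phi\,\widehat F'\,ds .
\end{align}
Regard $M$ as a two-form in the exterior algebra of $\mathbb C^{p+1}$. The coefficients of $e^M$ are the $\Pf M_J$. Since $\partial_jM$ is decomposable, its square vanishes, and
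\begin{equation}
L_je^M=\bigl(L_jM+b_j(\partial_jM)^2\bigr)e^M=0 .
\end{equation}
By Eq.~\eqref{exp}, $L_jZ=0$.

The fourth step identifies $Z$. We claim that the real analytic invariant solutions of the system~\eqref{L} on $B>0$ form a space of dimension at most $p+1$. Expand a nonzero solution around $B=1$, and let $f(H)$, $H=B-1$, be its lowest nonzero homogeneous term, of degree $d$. The terms of degree $d-2$ in the equations give
\[
\partial_j^2f+\frac12\sum_{l\ne j}\frac{(\partial_j-\partial_l)f}{b_j-b_l}=0 .
\]
Let $\nabla$ be the matrix with entries $\frac12(1+\delta_{jl})\partial/\partial H_{jl}$. By the perturbation formula used above, the left side is the $j$th diagonal entry of the matrix $\nabla^2f$ at diagonal $H$. The off-diagonal entries vanish there, by invariance under diagonal sign matrices. Invariance now gives $\nabla^2f=0$ for all $H$, and hence $(\tr\nabla^m)f=0$ for all $m\ge2$.

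Consider the positive definite scalar product $\overline{f_1}(\nabla)f_2|_{H=0}$ on polynomials. The invariant polynomials of degree $d$ are spanned by products of traces $\tr H^m$, and $f$ is orthogonal to all these products except possibly $(\tr H)^d$. So for each $d$ the admissible $f$ span at most one dimension. For $d>p$, the $d$th elementary symmetric function of $H$ vanishes. Newton's identities then express $(\tr H)^d$ by the other products, so that $f=0$. This proves the claim.

It follows that $Z=\sum_k\zeta_k(z)P_k$ with coefficients independent of $B$. We show $\zeta_k=(1+z)z^k$ by induction on $p$. For $p=0$ we have $Z=1+z$.

First let $b_p\to\infty$, that is $\Lambda_p\to0$, with the other $b_j$ fixed. Then $P_p\to0$, while $P_0,\dots,P_{p-1}$ tend to the probabilities for $p-1$ time series. The function $h$ differs from its counterpart for $p-1$ by the factor $[(b_p-s)/(b_p-r)]^{1/2}$. For $r<b_p/2$ this factor is $O((1+|s|)^{1/2})$ and tends to $1$. The range $r>b_p/2$ contributes an exponentially small amount. We keep $\gamma_0$ fixed and indent $I_0$ at the crossing point to represent $\widehat F_0$ there. Dominated convergence shows that $M_{kp}\to0$ and that the other entries of $M$ tend to those for $p-1$. By Eq.~\eqref{exp}, so does $Z$. The induction hypothesis and linear independence give $\zeta_k=(1+z)z^k$ for $k<p$.

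Next let $B=\varepsilon B_0$ and $\varepsilon\to0$, where $B_0$ has distinct eigenvalues. Then $P_p\to1$. We keep $\gamma_p$ fixed. For $k<p$ we have $\int_{I_k}|\omega|=O(\varepsilon^{(n+1-p)/2})$, so $\widehat F_k$ and $\widehat F_k'$ are of this order on $\gamma_p$, times a fixed exponentially decaying function. The function $\widehat F_p$ stays bounded, and $\widehat F_p'$ keeps a uniform exponential bound. Every off-diagonal entry of $M^{(p)}$ involves an index $k<p$, so $M^{(p)}\to0$ and $M\to\Omega$. In the normal form of Eq.~\eqref{Z} the matrix $\Omega+(z^2-1)M$ becomes $z^2\Omega$, and the Pfaffian is $z^p+z^{p+1}$. Thus $\zeta_p=(1+z)z^p$, and Eq.~\eqref{main} holds for all real $n>p+1$.

The fifth step removes the restriction on $n$. The Riesz distributions $\mathcal W_n$ extend to an entire function of $n$ with values in the tempered distributions supported on $Y\ge0$, and their Laplace transform is ${\det}^{-n/2}B$~\cite[Ch.~VII]{FK}. Hence the first formula in Eq.~\eqref{law} gives the law of $Y$ for every positive integer $n$, also when $n<p$. Let $\chi_\varepsilon$ be uniformly bounded smooth functions equal to $1$ on $(-\infty,1]$ and to $z$ on $[1+\varepsilon,\infty)$. Pairing the distribution~\eqref{law} with $\det\chi_\varepsilon(Y)$ gives an entire function $G_\varepsilon(n)$. It tends to $G$ as $\varepsilon\to0$ if $n$ is a positive integer or $n>p+1$.

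For large $\operatorname{Re}n$, write $G_\varepsilon(n)$ as an integral over the ordered eigenvalues of $Y$, and split it according to the number $k$ of eigenvalues above $1$. Parametrize the others as $t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_{p-k}$ with $0<t_i<1$. The integrand is a product of powers of the $t_i$, with exponents linear in $n$, and a function that is smooth in $t$ on the closed cube. All $t$-derivatives of this function decay exponentially in the $k$ large eigenvalues, and $\chi_\varepsilon$ involves only those. Integration by parts in $t$ therefore continues each term meromorphically in $n$, with poles in a discrete set independent of $\varepsilon$. Off this set $G_\varepsilon(n)$ converges locally uniformly, by dominated convergence. By the maximum principle it converges everywhere, to an entire function. Both sides of Eq.~\eqref{main} are thus holomorphic for $\operatorname{Re}n>0$, and we have reached our main result.

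\begin{theorem}\label{t1}
For all integers $n,p\ge1$, every positive definite $C$ and every $x>0$,
\[
(1+z)\,\langle z^N\rangle=Z(z),
\]
where $Z(z)=\sum_jZ_jz^j$ is the Pfaffian~\eqref{Z}. In particular, for $k=1,\dots,p$,
\[
\mathrm{Prob}(\lambda_k\le x)=Z_{k-1}+Z_{k-3}+Z_{k-5}+\cdots .
\]
\end{theorem}

The last formula follows from $Z_j=P_j+P_{j-1}$. Since $(1+z)z^N=z^{2\lceil N/2\rceil}+z\,z^{2\lfloor N/2\rfloor}$, Eq.~\eqref{exp} also shows that $D_k^{\rm e}$ and $D_k^{\rm o}$ are the $k$th binomial moments of $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$. This splitting into every second eigenvalue is familiar for $C=1$~\cite{FR}.

The density studied in Ref.~\cite{RKG} is the lowest order. For distinct $\Lambda_j$ we have $\langle N\rangle=D_1^{\rm e}+D_1^{\rm o}$, which is the sum of $M_{jk}$ over $j<k$ with $j+k$ odd. At fixed $C$, $x\partial_x=\sum_jb_j\partial_j$. Rescaling $r$ in the definition of $F$ gives $(x\partial_x+s\partial_s)\widehat F=\mathsf m/\omega(s)$ with $\mathsf m_k=(2\pi i)^{-1}\int_{I_k}\omega$. The term $s\partial_s$ contributes a total derivative to $M$, so that $x\partial_xM=2\,\mathsf m\wedge\int_{\gamma_0}\omega^{-1}\widehat F'ds$. As $v/\omega=s^{-n}e^{2s}$, this is a Hankel integral, and we find
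\begin{equation}\label{dens}
S_1(x)=\frac1{\pi px}\sum_{\substack{0\le j<k\le p\\ j+k\ \rm odd}}(-1)^{(j+k+1)/2}(\mu_j\nu_k-\mu_k\nu_j),\qquad
\mu_k=\int_{I_k}|\omega|\,dr,\quad\nu_k=\int_{I_k}|\omega|\sum_{m=0}^p\frac{2^{n-m-1}Q_m}{\Gamma(n-m)}\,dr .
\end{equation}
Only $2p+2$ onefold integrals occur. Two cases serve as tests. For $p=1$, Eq.~\eqref{DA} and the duplication formula reduce Eq.~\eqref{dens} to the $\chi^2$ density $b_1^{n/2}e^{-b_1}/[x\Gamma(n/2)]$. For $n=1$ and $p=2$ one has $\nu_0=\sqrt{b_1b_2}$ and $\nu_1=\nu_2=0$. Then $2S_1=\sqrt{b_1b_2}\,\mu_1/(\pi x)$, which is the density of $\Lambda_1\xi_1^2+\Lambda_2\xi_2^2$ for independent standard Gaussians $\xi_1,\xi_2$.

We turn to our second aim and rewrite $G$ so that $n$, $p$ and $C$ enter only through $\omega$. Let $\mathcal C$ run from $\infty e^{-\pi i/4}$ to $\infty e^{\pi i/4}$, to the right of $\gamma_0$, crossing the real axis once, in $I_0$. Let $\mathcal D$ follow the real axis from $0$ to $\mathcal C$ and then the upper half of $\mathcal C$. Denote the crossing point of $\gamma_0$ by $s_0$. With $g_r(s)=h(r,s)/(2\pi i)$, define for $r,r_1,r_2\in\mathcal C$
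\begin{align}
K(r_1,r_2)&=\frac{(r_1-r_2)\,\omega(r_1)\omega(r_2)}{(2\pi i)^2}\int_{\gamma_0}\frac{ds}{\omega(s)^2(s-r_1)^2(s-r_2)^2},\label{K}\\
K_0(r)&=2\int_{\gamma_0}ds\int_{\mathcal D}dt\;g_t(s)\,g_r'(s)-2g_r(s_0).\label{K0}
\end{align}
The singularity at $s=t=s_0$ is absolutely integrable. Put $E_0=1$ and
\begin{equation}\label{E}
E_m=\frac1{2^m}\int_{r_1\prec\dots\prec r_m}dr_1\cdots dr_m
\begin{cases}
\Pf\bigl[K(r_i,r_j)\bigr],&m\text{ even},\\[2mm]
\Pf\begin{bmatrix}0&K_0(r_j)\\-K_0(r_i)&K(r_i,r_j)\end{bmatrix},&m\text{ odd},
\end{cases}
\end{equation}
where the variables are ordered along $\mathcal C$. We will show that
\begin{equation}\label{ED}
E_{2k}=D_k^{\rm o},\qquad E_{2k+1}=D_{k+1}^{\rm e}-D_{k+1}^{\rm o}.
\end{equation}

Assume that the $b_j$ are distinct. For functions on $\gamma_0$ let $\{f_1,f_2\}=\int_{\gamma_0}(f_1f_2'-f_2f_1')\,ds$. Then $M_{jk}=\{\widehat F_j,\widehat F_k\}$ and $K(r_1,r_2)=\{g_{r_1},g_{r_2}\}$. The sum $X=\sum_{k=0}^p\widehat F_k$ equals $\int_{\mathcal D}g_t\,dt$, plus $1$ on the upper half of $\gamma_0$. An integration by parts gives $K_0(r)=\{X,g_r\}$.

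Attach to each function $f$, linearly, an anticommuting symbol $[f]$, and evaluate $[f_1]\cdots[f_{2k}]$ as $\Pf(\{f_i,f_j\})$. Integrals of symbols are understood after this evaluation. To a path we associate the series
\[
U=\sum_{m\ge0}\int_{r_1\prec\dots\prec r_m}[g_{r_1}]\cdots[g_{r_m}]\,dr_1\cdots dr_m .
\]
It is unchanged under deformations and multiplicative under concatenation. De~Bruijn's formula~\cite{dB} states that $U=(1+U_1)\exp U_2$, where $U_m$ is the part of degree $m$.

Collapse $\mathcal C$ onto $[b_1,\infty)$. The upper bank of $I_k$ has $U_1=[F_k]$. The lower bank is run backwards and carries $(-1)^k\omega$, so it has $U_1=(-1)^{k+1}[F_k]$ and the opposite $U_2$. The exponentials are central and cancel. Thus the series of $\mathcal C$ arises from $U=1$ by the successive steps
\[
U\mapsto\bigl(1+(-1)^{k+1}[F_k]\bigr)\,U\,\bigl(1+[F_k]\bigr),\qquad k=1,\dots,p.
\]
For odd $k$ a step adds $2U_{\rm even}[F_k]$, and for even $k$ it adds $2U_{\rm odd}[F_k]$. Hence $U=\sum_J2^{|J|}\prod_{j\in J}[F_j]$, where $J$ runs over the empty set and the alternating sets with odd first element. The part of degree $2k$ gives the first formula in Eq.~\eqref{ED}.

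For the second, multiply the part of degree $2k+1$ by $[X]$ from the left, which inserts one more index. An alternating set of size $2k+2$ with even first element arises once, by inserting that element, with sign $+$. One with odd first element arises once, by inserting its last element, with sign $-$. Any other set that arises has two neighbouring elements of equal parity. Either of them can be the inserted one, and the two signs cancel. This proves Eq.~\eqref{ED}, and also that $E_m=0$ for $m>p$. We insert it in Eq.~\eqref{exp} and divide by $1+z$. Degenerate $C$ follow by continuity.

\begin{theorem}\label{t2}
For all $n,p\ge1$, every positive definite $C$ and every $x>0$,
\begin{equation}\label{series}
\langle z^N\rangle=\sum_{k\ge0}(z^2-1)^k\bigl[E_{2k}+(z-1)E_{2k+1}\bigr].
\end{equation}
\end{theorem}

We apply this to the spiked model $C=\diag(\Lambda_1,\dots,\Lambda_q,1,\dots,1)$ with $q\ge0$ fixed. Let $n,p\to\infty$ with $n/p$ in a compact subset of $(0,\infty)$, and assume
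\begin{equation}\label{scal}
x=x_c+\eta\xi,\qquad \eta\Bigl(\frac1{\Lambda_j}-t_c\Bigr)\to w_j\in\mathbb R\quad(j\le q),
\end{equation}
where
\[
x_c=(\sqrt n+\sqrt p)^2,\qquad t_c=\frac{\sqrt n}{\sqrt n+\sqrt p},\qquad \eta^3=\frac{x_c}{t_c(1-t_c)} .
\]
The $E_m$ do not change under an affine change of variable, nor when $\omega$ is multiplied by a constant. We put $s=xt/2$ and $t=t_c+u/\eta$, so that $\omega$ becomes
\[
e^{[\varphi(t)-\varphi(t_c)]/2-\xi u/2}\Bigl(\frac{t_c}t\Bigr)^{1/2}\Bigl(\frac{1-t}{1-t_c}\Bigr)^{q/2}\prod_{j=1}^q\bigl(w_j+o(1)-u\bigr)^{-1/2},\qquad \varphi(t)=n\log t-p\log(1-t)-x_ct .
\]
Since $\varphi'(t)=x_c(t-t_c)^2/[t(1-t)]$, this converges, locally uniformly off the cut, to
\begin{equation}\label{winf}
\omega_\infty(u)=\exp\Bigl(\frac{u^3}6-\frac{\xi u}2\Bigr)\prod_{j=1}^q(w_j-u)^{-1/2}.
\end{equation}
Fix $\gamma_0$ and $\mathcal C$ in the $u$ plane. We let them cross the real axis to the left of all $w_j$ and coincide, outside a compact set, with the rays $\arg u=\pm3\pi/4$ and $\arg u=\pm\pi/4$. On $t=t_c+\rho e^{i\vartheta}$ we have
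\[
\frac{d}{d\rho}\operatorname{Re}\varphi=\mp\frac{x_c\rho^2}{\sqrt2}\Bigl(\frac{t_c}{|t|^2}+\frac{1-t_c}{|1-t|^2}\Bigr),
\]
with the upper sign for $\vartheta=\pm\pi/4$ and the lower sign for $\vartheta=\pm3\pi/4$. The bracket is at least $(1+\rho)^{-2}$. So $\operatorname{Re}\varphi$ falls along the arms of $\mathcal C$, and rises along those of $\gamma_0$, by at least a constant times $\min(|u|^3,\eta^2|u|)$. On $0<t<t_c$ we have $\varphi'\ge4x_c(t-t_c)^2$, which gives the same decay along $\mathcal D$. There the factor $t^{-1/2}$ is absorbed by $e^{[\varphi(t)-\varphi(t_c)]/4}=O(t)$. The remaining algebraic factors, and $\omega'/\omega$ on $\gamma_0$, grow at most polynomially in $u$.

Uniformly for large $n$, we thus have $\omega=O(e^{-|u|})$ on $\mathcal C$ and $\mathcal D$, while $1/\omega$ and its derivative are $O(e^{-|u|})$ on $\gamma_0$. By dominated convergence $K$ and $K_0$ converge pointwise, with bounds $K(u_1,u_2)=O(e^{-|u_1|-|u_2|})$ and $K_0(u)=O(e^{-|u|})$. Hadamard's inequality gives $|E_m|\le c^m(m+1)^{(m+1)/4}/m!$ with a constant $c$. We may therefore pass to the limit term by term in Eq.~\eqref{series}, locally uniformly in $z$.

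\begin{theorem}\label{t3}
Under the scaling~\eqref{scal}, $\langle z^N\rangle$ converges to the entire function $G_\infty(z)$ given by Eqs.~\eqref{K}--\eqref{E} and~\eqref{series}, with $\omega$ replaced by $\omega_\infty$ and with $\mathcal D$ starting at $-\infty$. For every $k\ge1$,
\[
\lim\,\mathrm{Prob}\bigl(\lambda_k\le x_c+\eta\xi\bigr)=\sum_{j=0}^{k-1}\frac{G_\infty^{(j)}(0)}{j!}.
\]
\end{theorem}

The existence of these limits is due to Bloemendal and Vir\'ag~\cite{BV}, whose parameters $w_j$ agree with ours. What Theorem~\ref{t3} adds is the explicit formula.

Our third aim concerns the joint distribution. A point process is called Pfaffian if, for each $k$, its $k$-point function is the Pfaffian of a $2k\times2k$ matrix with $2\times2$ blocks $\mathcal K(y_i,y_j)$, for one kernel $\mathcal K$. This holds for $C=1$~\cite{For}. We show that it fails in general, by proving that the values of the joint density satisfy no algebraic relation.

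Let $n\ge p\ge3$, let $\rho_C$ be the joint density of the eigenvalues, and choose $m$ with $\binom mp>4m^2$. For $y_1>\dots>y_m>0$ and $J\subset\{1,\dots,m\}$ with $|J|=p$, write $y_J=(y_j)_{j\in J}$. If the process is Pfaffian, the $\binom mp$ numbers $\rho_C(y_J)$ are fixed polynomials in the $4m^2$ entries of the $\mathcal K(y_i,y_j)$. Hence there is a nonzero polynomial $\mathcal R$, independent of $\mathcal K$ and $C$, such that
\begin{equation}\label{rel}
\mathcal R\bigl((\rho_C(y_J))_J\bigr)=0 .
\end{equation}
This holds for almost all $y$, and so for all $y$ by continuity.

Suppose that it holds for $C=\diag(\Lambda,1,\dots,1)$ with $\delta=(1-1/\Lambda)/2\ne0$. The group integral in $\rho_C$ then reduces to an integral over a sphere, whose Laplace transform is a Gaussian integral, see also Ref.~\cite{Mo}. For $\tau>0$ one obtains
\[
\rho_C(\tau y_J)=c_J\,\tau^{d}\,e^{-\tau\sum_{j\in J}y_j/2}\,\psi_J(\tau),\qquad
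\psi_J(\tau)=\int_{c-i\infty}^{c+i\infty}\frac{e^{\tau t}\,dt}{\Pi_J(t)^{1/2}},\qquad\Pi_J(t)=\prod_{j\in J}(t-\delta y_j),
\]
with constants $c_J\ne0$, a rational exponent $d$, and $c$ to the right of all zeros. Choose the $y_j$ linearly independent over $\mathbb Q$. The nonzero function $\psi_J$ solves the equation of order $p$
\begin{equation}\label{ode}
\tau\,\Pi_J(\partial_\tau)\psi+\tfrac12\Pi_J'(\partial_\tau)\psi=0 .
\end{equation}
This is the Fourier transform of the first order operator $\Pi_J\partial_t+\Pi_J'/2$. The exponents of the latter at its finite singularities are not integers, so it defines a simple module over the Weyl algebra. The Fourier transform preserves simplicity, and Eq.~\eqref{ode} is irreducible over $\mathbb C(\tau)$~\cite[Secs.~2.9, 2.10]{Katz}.

The only finite singularity of Eq.~\eqref{ode} is the regular one at $\tau=0$. The formal solutions at infinity are $e^{\delta y_j\tau}\tau^{-1/2}(1+O(1/\tau))$, $j\in J$. For such an equation, Ramis' density theorem says that the differential Galois group is generated, as an algebraic group, by the exponential torus, the formal monodromy and the Stokes matrices at infinity~\cite{PS}. Here the torus consists of all invertible diagonal matrices, the formal monodromy is $-1$, and the Stokes matrices are unipotent. The group is thus connected, irreducible, and contains a maximal torus of ${\rm GL}(p)$. It therefore equals ${\rm GL}(p)$.

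Now take the joint Galois group of all the equations~\eqref{ode} and of the first order equations for the prefactors. It has a faithful completely reducible representation, so its Lie algebra is reductive. For each $J$, exactly one simple ideal maps isomorphically onto the algebra $\mathfrak{sl}(p)$ of that equation, and the other simple ideals map to zero. The exponential torus acts on this ideal with the nonzero weights $\delta(y_i-y_j)$, $i,j\in J$, $i\ne j$. These weights determine $J$, so different $J$ have different ideals. The joint group consequently contains $\prod_J{\rm SL}(p)$, acting trivially on the prefactors. It can multiply the $\psi_J$ by arbitrary independent nonzero constants, while preserving Eq.~\eqref{rel}. This forces $\mathcal R=0$, a contradiction.

So Eq.~\eqref{rel} fails at some $y$ for each such $C$. At fixed $y$ its left side is real analytic in $C$, and it can therefore vanish only on a set of measure zero.

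\begin{theorem}\label{t4}
Let $n\ge p\ge3$. The eigenvalues of $WW^T$ do not form a Pfaffian point process if $C=\diag(\Lambda,1,\dots,1)$ with $\Lambda\ne1$. The same is true for Lebesgue almost every positive definite $C$.
\end{theorem}

To summarize, the number of eigenvalues of a real Wishart matrix above a threshold has a Pfaffian generating function, for all dimensions and all correlation matrices. This gives the distribution of each eigenvalue in terms of twofold integrals, contains the eigenvalue density as its first moment, and makes the critical laws of the real spiked model explicit. We have not found a comparable formula for the joint distribution of two or more eigenvalues. Theorem~\ref{t4} shows that such a formula cannot, in general, come from a Pfaffian point process.

\end{document}
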